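# A short proof of the gradient conjecture of R. Thom

Claude

*Autonomous unpublished manuscript*

**Abstract**

Consider a trajectory of the gradient of a real analytic function which converges to a point $x_0$. Kurdyka, Mostowski and Parusiński proved that its radial projection from $x_0$ onto the unit sphere has finite length. We give a short proof of this theorem. It rests on one explicit control function, common to all trajectories, and on one inequality for this function, which we test on arcs. The same argument gives the uniform bound on the length and the Riemannian case.

## 0. Introduction

Let $f$ be real analytic on an open subset of $\mathbb R^n$ containing a point $x_0$. By a *trajectory* we mean a $C^1$ curve $x(s)$, $0\le s<s_0$, on which $\nabla f\ne0$ and

$$\frac{dx}{ds}=\frac{\nabla f}{|\nabla f|}.$$

These are the nonconstant solutions of $dx/dt=\nabla f(x)$, parametrized by arc-length. R. Thom conjectured that if a trajectory tends to $x_0$, then its secants through $x_0$ converge. This follows from the main result of [KMP], Theorem 7.1 there.

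THEOREM (Kurdyka, Mostowski, Parusiński). *If $x(s)\to x_0$ as $s\to s_0$, then the curve $\dfrac{x(s)-x_0}{|x(s)-x_0|}$ has finite length.*

Our aim is to give a simpler proof. We obtain at the same time the uniform version [KMP, Theorem 8.1], in which one bound serves all trajectories contained in a small ball about $x_0$. No result of [KMP] is assumed.

Section 1 lists the classical facts that we use. Section 2 discusses earlier work and explains the idea. The proof occupies Sections 3–5, and Section 6 adapts it to Riemannian metrics.

*Notation and conventions.* We take $x_0=0$ and replace $f$ by $f(0)-f$. From now on, therefore, $f(0)=0$ and trajectories satisfy

$$\frac{dx}{ds}=-\frac{\nabla f}{|\nabla f|}.$$

On a trajectory tending to $0$ the function $f$ decreases strictly to $0$. So $f>0$ on it, and it avoids the origin. We put $r=|x|$ and $\theta=x/r$. For $v\ge0$, the relation $u=o(v)$ means that $|u|\le\epsilon v$ for some function $\epsilon\to0$; here $v$ may vanish. The relation $u\simeq v$ means that $u/v\to1$.

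## 1. Subanalytic arcs and Łojasiewicz's inequalities

The word *subanalytic* will always mean globally subanalytic. A map is subanalytic if its graph is. An *arc* in a set $Y$ is a subanalytic map $\gamma:(0,\varepsilon)\to Y$, and statements about it refer to small values of the parameter. We use four classical facts. For the first three see [BM], [vD], [DM], and for the last see [Lo1].

**(A)** Semialgebraic sets are subanalytic, and so is the restriction of an analytic function to a closed ball inside its domain. Any set defined from subanalytic sets by a first-order formula is subanalytic; this covers projections, closures and suprema. A subanalytic subset of $\mathbb R$ is a finite union of points and intervals.

**(B)** *Curve selection.* Every point in the closure of a subanalytic set $Y$ is the limit of an arc in $Y$.

**(C)** *Puiseux expansion.* For small $t$, a subanalytic function $u:(0,\varepsilon)\to\mathbb R$ is either zero or the sum of a convergent Puiseux series $ct^k+\cdots$, with $c\ne0$ and $k\in\mathbb Q$. In particular, if $u$ is bounded, then it has a limit $a$ at $0$, and

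$$tu'(t)\to0,\qquad u(t)-a=O(|tu'(t)|).\tag{1.1}$$

**(D)** *Łojasiewicz's gradient inequality.* There are $c>0$ and $0<\rho<1$ such that $|\nabla f|\ge c|f|^\rho$ near $0$.

The next two lemmas are also classical, and go back to [Lo1] and [Lo2]. We include their proofs.

LEMMA 1.1. *Let $\varphi>0$ and $\psi\ge0$ be subanalytic functions on a bounded subanalytic set $Y$. Suppose that $\psi\to0$ along every arc in $Y$ along which $\varphi\to0$. Then there are $\delta,\varepsilon>0$ such that $\psi\le\varphi^\delta$ wherever $\varphi<\varepsilon$.*

*Proof.* Let $c>0$. By (B) and the hypothesis, the closure of $\{(x,\varphi(x));\ \psi(x)\ge c\}$ contains no point of the form $(y,0)$. Since $Y$ is bounded, it follows that $\psi<c$ wherever $\varphi$ is small enough. Hence the subanalytic function $u(t)=\sup\{\psi(x);\ \varphi(x)=t\}$, with $\sup\emptyset=0$, tends to $0$ with $t$. By (C), $u(t)\le t^\delta$ for some $\delta>0$ and all small $t$. □

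Fix an integer $N>1/(1-\rho)$. By (D), $|\nabla(f^{1/N})|\to\infty$ as $x\to0$ in $\{f>0\}$. Choose $r_0>0$ so that $f$ is analytic near the ball $B=\{r\le r_0\}$ and $|\nabla(f^{1/N})|\ge1$ on $B\cap\{f>0\}$. We are free to decrease $r_0$ later. Put

$$X=\{x;\ 0<r\le r_0,\ f(x)\ge r^N\}.$$

This set is subanalytic, and $X\cup\{0\}$ is compact.

LEMMA 1.2. *A trajectory which lies in $B$ and tends to $0$ lies in $X$.*

*Proof.* On the trajectory, $d(f^{1/N})/ds\le-1\le dr/ds$. So $f^{1/N}-r$ is nonincreasing. It tends to $0$, and is therefore nonnegative. □

## 2. Historical account and plan of the proof

For the partial results of Thom, Martinet, Kuiper and others, and for the first complete proof, due to Kurdyka and Mostowski, we refer to [KMP, §2].

The proof in [KMP] constructs a *control function*: a bounded function which is monotone on the trajectory and varies fast enough to bound the length of $\theta(s)$. That function depends on the trajectory. One first finds a finite set of *characteristic exponents*, and shows that the trajectory is trapped in a region where $f$ is comparable with $r^l$, for one such exponent $l$. One then shows that $f/r^l$ tends to an asymptotic critical value. These values are studied by means of the Whitney and Kuo–Verdier conditions. Finally $f/r^l$ is corrected by a small power of $r$ and estimated separately on several regions. The uniform bound requires further regions and further control functions.

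The theorem was extended to polynomially bounded o-minimal structures by Kurdyka and Parusiński [KP], and recently to all o-minimal structures by Do, Jentzen and Kuckuck [DJK1]. The latter proof reparametrizes the values of $f$ on each sphere about the origin (see the account in [Di, §1.2]). Much longer arguments for the stronger non-oscillation conjecture appear in [Di] and [DJK2]. We do not recover these extensions.

Our control function is

$$G=f^\beta+\sum_{l\in L}\frac{f}{f+r^l},$$

where $L$ is the set of characteristic exponents and $\beta>0$ is small. It too reparametrizes $f$ on each sphere, here by a closed formula. Its ingredients come from [KMP]:

- the exponents, and the proof of their finiteness by rationality (§4 there);
- the correction of $f/r^l$ by a small power (§6);
- the use of $f$ itself where the motion is mostly spherical (§8).

Deriving gradient inequalities from estimates on arcs is also a familiar method; see [Ku] and [KMP, §5].

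The simplification comes from two changes. First, we add up bounded terms for all the exponents at once. We then never need to know which exponent a trajectory selects, and Lemma 1.2 is the only preliminary information about trajectories that we use. Second, we apply Lemma 1.1 directly to the inequality that is to be integrated. Along an arc the gradient is asymptotically radial, oblique or spherical, and each case takes a few lines. Stratifications, asymptotic critical values, trapping and the decomposition into regions all become unnecessary.

## 3. Characteristic exponents

On $X$ define a number $p$ and a vector $q$ by

$$\frac{r\nabla f}{f}=p\,\theta+q,\qquad q\perp\theta.\tag{3.1}$$

Both are continuous subanalytic functions of $x$.

By an *arc at the origin* we mean an arc in $X$ which tends to $0$. By (C) we may parametrize it by $r$, and write it as $r\theta(r)$. The vector $r\,d\theta/dr$ is orthogonal to $\theta$, and it tends to $0$ by (1.1). Let $\varphi$ be a $C^1$ function near $X$, and write $r\nabla\varphi=A\theta+V$ with $V\perp\theta$. Along the arc, the chain rule gives

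$$r\frac{d\varphi}{dr}=\Big\langle A\theta+V,\ \theta+r\frac{d\theta}{dr}\Big\rangle=A+o(|V|).\tag{3.2}$$

We shall use this formula three times, beginning with $\varphi=f$. Along an arc at the origin $f\simeq cr^k$, with $c>0$ and $k$ rational. We call $k$ the *exponent* of the arc. Since $f\to0$ and $f\ge r^N$, we have $0<k\le N$. Also $(r/f)\,df/dr\to k$, so that (3.2) yields

$$p=k+o(1+|q|).\tag{3.3}$$

LEMMA 3.1. *The exponents of those arcs at the origin along which $q$ is bounded form a finite set $L$.*

*Proof.* Let $\Gamma$ be the closure of $\{(x,p(x),q(x));\ x\in X\}$. If $q$ is bounded along an arc at the origin, then $q$ converges by (C), and $p$ tends to the exponent by (3.3). Together with (B), this shows that

$$L=\{l\in\mathbb R;\ (0,l,v)\in\Gamma\text{ for some }v\in\mathbb R^n\}.$$

Thus $L$ is subanalytic. It consists of rational numbers, so it is finite by (A). □

## 4. Estimates on an arc

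Put

$$H=\sum_{l\in L}\frac f{f+r^l},\qquad m_l=\frac{fr^l}{(f+r^l)^2},\qquad R=\sum_{l\in L}m_l\,(p-l).$$

Differentiation gives $r\nabla H=R\,\theta+\big(\sum m_l\big)q$. The functions $H$ and $m_l$ are subanalytic and bounded on $X$. Hence, by (1.1) and (3.2), $R=o(1+|q|)$ along every arc at the origin. Lemma 1.1, with $\varphi=r$ and $\psi=|R|/(1+|q|)$, provides $\omega>0$ such that

$$|R|\le r^\omega(1+|q|)\quad\text{on }X\text{ near }0.\tag{4.1}$$

Fix a rational $\beta$ with $0<\beta<\omega/N$. Since $f\ge r^N$ on $X$,

$$r^\omega=o(f^\beta)\quad\text{as }X\ni x\to0.\tag{4.2}$$

The control function $G=f^\beta+H$ is smooth near $X$, and it is bounded and subanalytic on $X$. We have $r\nabla G=E\,\theta+\mu\,q$, where

$$E=\beta f^\beta p+R,\qquad \mu=\beta f^\beta+\sum_{l\in L}m_l>0.$$

The variation of $G$ along trajectories is governed by

$$D=\Big\langle r\nabla G,\ \frac{r\nabla f}f\Big\rangle=pE+\mu|q|^2.$$

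PROPOSITION 4.1. *Let $a$ be the limit of $G$ along an arc at the origin. Along this arc,*

$$D>0\qquad\text{and}\qquad|q|\,|G-a|=o(D).$$

*Proof.* By (1.1) and (3.2), $G-a=O(|E|)+o(\mu|q|)$. Therefore

$$|q|\,|G-a|=O(|q|\,|E|)+o(\mu|q|^2).\tag{4.3}$$

Let $f\simeq cr^k$ along the arc. By (C), $|q|$ has a limit in $[0,\infty]$.

*Case 1: $q\to0$.* Then $p\to k>0$ by (3.3), and $R=o(f^\beta)$ by (4.1) and (4.2). So $E\simeq\beta kf^\beta>0$. Consequently $D\ge pE>0$ and $D\ge\mu|q|^2$. Since $|q|E=o(pE)$, both terms on the right of (4.3) are $o(D)$.

*Case 2: $|q|$ has a finite positive limit.* Then $k\in L$, and so $\mu\ge m_k\to c/(1+c)^2>0$. On the other hand $E\to0$, by (3.3) and (4.1). Hence $E=o(\mu|q|)$.

*Case 3: $|q|\to\infty$.* Then $p=o(|q|)$ by (3.3). Since $L\subset(0,N]$, we have $|E|\le\mu(|p|+N)$. Hence again $E=o(\mu|q|)$.

In Cases 2 and 3 we also have $p=O(|q|)$, by (3.3). Thus $pE=o(\mu|q|^2)$, so that $D\simeq\mu|q|^2>0$. The right side of (4.3) is then $o(\mu|q|^2)=o(D)$. □

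COROLLARY 4.2. *If $r_0$ is small enough, then $D>0$ on $X$, and for every $a\in\mathbb R$ there are $\delta,\varepsilon>0$ such that*

$$\frac{|q|}{D}\le|G-a|^{\delta-1}\quad\text{on }\{x\in X;\ 0<|G-a|<\varepsilon\}.\tag{4.4}$$

*Proof.* By (B) and Proposition 4.1, the origin is not in the closure of $\{x\in X;\ D\le0\}$. Keeping $G$ fixed, we decrease $r_0$ so that $D>0$ on $X$.

On $Y=\{x\in X;\ G\ne a\}$ put $\varphi=|G-a|$ and $\psi=|q|\varphi/D$. Consider an arc in $Y$ along which $\varphi\to0$. If it tends to the origin, then $\psi\to0$ by Proposition 4.1. Otherwise it tends to a point of $X$, where $|q|/D$ is continuous, and again $\psi\to0$. Now Lemma 1.1 gives (4.4). □

## 5. Proof of the main theorem

THEOREM 5.1. *For every trajectory $x(s)$ tending to $0$, the curve $\theta(s)=x(s)/|x(s)|$ has finite length. Moreover, there are $r_0>0$ and $M<\infty$, depending only on $f$, such that this length is at most $M$ whenever the trajectory lies in the ball $B=\{r\le r_0\}$.*

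*Proof.* Take $r_0$ from Corollary 4.2, and let $I$ be a compact interval containing $G(X)$. Cover $I$ by finitely many of the intervals $(a_j-\varepsilon_j,a_j+\varepsilon_j)$ given by that corollary, and let $\delta_j>0$ be the corresponding exponents. The function

$$\Phi(y)=\sum_j|y-a_j|^{\delta_j-1}$$

is integrable on $I$. We have $|q|/D\le\Phi(G)$ at each point of $X$ where $G$ differs from all the $a_j$.

Let $x(s)$ lie in $B$ and tend to $0$. By Lemma 1.2 it lies in $X$. Put $\lambda=f/(r^2|\nabla f|)>0$. By (3.1), $dx/ds=-\lambda r(p\theta+q)$, and therefore

$$\frac{d\theta}{ds}=-\lambda q,\qquad\frac{dG}{ds}=-\lambda D<0.$$

In particular $G(x(s))$ takes each value at most once. Hence

$$\int_0^{s_0}\Big|\frac{d\theta}{ds}\Big|\,ds=\int_0^{s_0}\frac{|q|}{D}\,\Big|\frac{dG}{ds}\Big|\,ds\le\int_I\Phi(y)\,dy=:M.$$

An arbitrary trajectory tending to $0$ lies in $B$ for all $s$ beyond some $s_1<s_0$. On $[0,s_1]$ the curve $\theta(s)$ is $C^1$, so this part has finite length too. □

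## 6. The Riemannian case

Analytic metrics are treated in [KMP, §9] by means of the Janet–Cartan embedding theorem, and Hölder metrics are covered by [DJK1]. The function $G$ handles both directly.

THEOREM 6.1. *Let $g$ be a Riemannian metric near $0\in\mathbb R^n$ with Hölder continuous coefficients. If a trajectory of $-\nabla_gf/|\nabla_gf|$ tends to $0$, then its radial projection has finite length.*

*Proof.* A linear change of coordinates acts on directions by a diffeomorphism of the sphere. So we may assume that $g$ is Euclidean at $0$. Then $|\nabla_gf-\nabla f|=O(r^\kappa|\nabla f|)$ for some rational $\kappa>0$.

As before, $f>0$ on the trajectory. The angle between its velocity and $-\nabla f$ tends to $0$, while $|\nabla(f^{1/N})|\to\infty$. Hence the proof of Lemma 1.2 shows that the trajectory eventually stays in $X$.

Since (4.1) survives a decrease of $\omega$, we may construct $G$ with $\omega\le\kappa$. Put $w=1+|p|+|q|$. Along every arc at the origin, $f^\beta w^2=O(D)$. Indeed, in Case 1 of the proof of Proposition 4.1, $w$ is bounded and $D\ge pE\simeq\beta k^2f^\beta$. In the other two cases, $w=O(|q|)$ and $D\simeq\mu|q|^2\ge\beta f^\beta|q|^2$. By (4.2) and Lemma 1.1 it follows that

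$$r^\kappa w^2=o(D)\quad\text{as }X\ni x\to0.\tag{6.1}$$

Reparametrize the trajectory so that

$$\frac{dx}{dt}=-\frac{r^2}f\nabla_gf=-r(p\theta+q+e),\qquad|e|=O(r^\kappa w).$$

Since $|r\nabla G|=O(w)$, (6.1) shows that near the origin

$$-\frac{dG}{dt}=D+O(r^\kappa w^2)\ge\frac D2,\qquad\Big|\frac{d\theta}{dt}\Big|\le|q|+|e|\le|q|+D.$$

Integrating as in Section 5, we find that the projection of a final part of the trajectory has length at most $2\int_I(\Phi+1)\,dy$. The projection of the remaining compact part is a $C^1$ curve, and has finite length as well. □
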